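\documentclass[aps,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\def\dd{{\rm d}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{(Anti-)de Sitter Black Hole Thermodynamics from an Exact Uncertainty Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The temperature of Schwarzschild-(anti-)de Sitter black holes is known to follow from an extended uncertainty principle, provided that the principle is postulated and two constants are fitted. We prove this principle, with both constants, for all scalar wave functions on the black hole exterior. The attainable pairs of position spread and redshifted momentum spread are bounded exactly by the curve of surface gravity against radius. The minimum-uncertainty states give the temperatures of the black hole and cosmological horizons. In anti-de Sitter space the surface gravity is the infimum of the momentum spread precisely when the black hole is locally thermodynamically stable. We extend the derivation to rotating and to charged black holes in all dimensions, and prove a sharp local version for every compact bifurcate Killing horizon in vacuum.
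\end{abstract}

\maketitle

\section{Introduction}

A familiar estimate connects the Hawking temperature \cite{Hawking} with the uncertainty principle \cite{ACS}. One assigns the position spread $\Delta x\sim r_h$ to a quantum leaving a black hole of radius $r_h$, assumes minimum uncertainty, and writes $T=C\Delta p$. (We set $\hbar=c=k_B=1$.) Bolen and Cavagli\`a \cite{BC} carried this estimate over to anti-de Sitter (adS) and de Sitter (dS) black holes in $d$ dimensions by postulating
\beq
\Delta x\,\Delta p\gtrsim 1\pm\gamma^2\Delta x^2\,.
\label{EUP}
\eeq
The correct temperature results if one chooses
\beq
C=\frac{d-3}{4\pi}\,,\qquad \gamma^2=\frac{d-1}{(d-3)\,b^2}\,,
\label{fit}
\eeq
where $b$ is the (a)dS radius. In this argument $\Delta x$ and $\Delta p$ are not computed in any state, and both constants are read off from the answer. Ref.~\cite{BC} left the derivation of the exact relation open, and suggested that it requires quantum gravity.

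Equation (\ref{EUP}), now called the extended uncertainty principle \cite{Park}, is still applied to black holes in this form \cite{CM}. Mignemi obtained a relation of the same type from the geometry of empty (a)dS space \cite{Mignemi}, where $\Delta x\sim r_h$ and $C$ remain inputs. Near-horizon arguments produce the surface gravity as a scale \cite{SL,Scardigli,MM}, but not as the solution of a minimum-uncertainty problem. The rigorous results are of other kinds. Sch\"urmann \cite{Schuermann} and D\c{a}browski and Wagner \cite{DW} bound the momentum of a particle confined to a geodesic ball. Harvie and Wang \cite{HW} prove a classical inequality of the form (\ref{EUP}) between the surface gravity and area radius of four-dimensional static adS black holes. The work closest to ours in method is that of Paschalis \cite{Paschalis}, who proves sharp Hardy and Heisenberg inequalities on the asymptotically flat Schwarzschild exterior. These contain no redshift and are not related there to the temperature. To our knowledge, Eqs.~(\ref{EUP}) and (\ref{fit}) have not been derived as a sharp inequality for quantum states.

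This paper gives such a derivation. With the definitions of Sect.~III, every state outside a Schwarzschild-(a)dS black hole satisfies
\beq
\Delta x\,\Delta p\ge\frac{d-3}{2}\,\bigl|1\pm\gamma^2\Delta x^2\bigr|\,,
\label{main}
\eeq
and equality is attained at every possible $\Delta x$. Sections IV and V draw the thermodynamic consequences. Sections VI and VII treat rotation, charge and horizons without symmetry, which Ref.~\cite{BC} did not cover. The basic tool is the standard Cauchy--Schwarz argument behind the inequalities of Robertson \cite{Robertson} and Hardy \cite{HLP}. We do not rederive the thermal character of the radiation. We prove that the limiting minimum momentum spread is the surface gravity, and take from Ref.~\cite{Hawking} that the surface gravity is $2\pi T$.

\section{AdS and dS Thermodynamics}

For $d\ge4$ and mass parameter $\mu>0$, the metric is
\beq
\dd s^2=-f\,\dd t^2+\frac{\dd r^2}{f}+r^2\dd\Omega^2_{d-2}\,,\qquad
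f=1\pm\frac{r^2}{b^2}-\frac{\mu}{r^{d-3}}\,.
\label{metric}
\eeq
Upper signs refer to adS, lower signs to dS, and $b=\infty$ is the asymptotically flat case. We write $\lambda=\pm(d-1)/b^2$, so that $R_{\mu\nu}=-\lambda g_{\mu\nu}$. The exterior is the region $r_h<r<r_c$ in which $f>0$. For $\lambda<0$, $r_c$ is the cosmological horizon. For $\lambda\ge0$ we put $r_c=\infty$.

Define
\beq
\kappa(r)=\frac{d-3}{2r}+\frac{\lambda r}{2}=\frac{d-3}{2}\left(\frac1r\pm\gamma^2r\right).
\label{kappa}
\eeq
The mass enters $r^{d-3}f$ only as an additive constant. Hence, with $A=r^{d-2}$,
\beq
\left(\frac{Af}{r}\right)'=\frac{2A\,\kappa(r)}{r}
\label{key}
\eeq
at every point of the exterior and for every $\mu$. Equivalently, $\Box\ln r=2\kappa(r)/r$, which is the angular Einstein equation. At a zero of $f$, Eq.~(\ref{key}) gives $\kappa=f'/2$. The two horizon temperatures are therefore
\beq
T_h=\frac{\kappa(r_h)}{2\pi}\,,\qquad T_c=\frac{|\kappa(r_c)|}{2\pi}\,.
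\eeq
At other radii, $|\kappa(r)|/2\pi$ is the temperature of the solution whose horizon lies at $r$.

\section{Exact uncertainty relation}

A state is a function $\psi(r,\Omega)$ on the exterior with locally square-integrable first derivatives. We normalize it with the covariant volume per unit Killing time,
\beq
\dd V=\sqrt{-g}\,\dd^{d-1}x=A\,\dd r\,\dd\Omega\,,\qquad
\av{F}=\int F|\psi|^2\dd V\,,\qquad \av{1}=1\,.
\eeq
This is the measure used in the covariant quantum mechanics of a scalar particle \cite{HH}. The mean square momentum seen by static observers, and its radial part, are
\beq
P^2=\int|\nabla\psi|^2\dd V\,,\qquad P_r^2=\int f|\partial_r\psi|^2\dd V\le P^2\,.
\eeq
We require $P<\infty$ and impose no boundary condition.

The temperature refers to Killing time, so the local momentum must be redshifted before the two are compared. We introduce the weighted mean $\overline F=\av{F/r^2}/\av{1/r^2}$ and define
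\beq
\Delta x^2=\overline{r^2}\,,\qquad {\cal N}^2=\overline f\,,\qquad \Delta p={\cal N}P\,.
\label{defs}
\eeq
Thus $\Delta x$ is the root mean square radius of the state and ${\cal N}$ is its root mean square redshift factor. As in the heuristic argument, $\Delta x$ measures the size of the region occupied around the hole, and is close to $r_h$ for a quantum at the horizon. The reason for the weight $r^{-2}$ is given at the end of this section.

We state the basic inequality for general $A$ and $f$, since it will be used again in Sect.~VI.

\begin{lemma}
Let $r_h>0$. Let $A>0$ and $f$ be smooth on $(r_h,r_c)$ up to its finite endpoints, with $f>0$ inside and $f=0$ at those endpoints. Define $\kappa(r)$ by Eq.~(\ref{key}), and suppose that $f/r^2$ and $\kappa/r$ are bounded. Then every state normalized with $A\,\dd r\,\dd\Omega$ satisfies
\beq
\Delta x\,{\cal N}P_r\ge\bigl|\,\overline{r\kappa}\,\bigr|\,.
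\label{lem}
\eeq
Equality holds if and only if $\psi=r^{-\sigma}Y(\Omega)$ with $\sigma$ real.
\end{lemma}

\noindent{\it Proof.} Let $\eta(r)$ be a cutoff that rises linearly from 0 to 1 on $[r_h+\delta,r_h+2\delta]$. Let it fall linearly to 0 on $[r_c-2\delta,r_c-\delta]$, or on $[1/\delta,2/\delta]$ if $r_c=\infty$. Integrating $\partial_r(\eta Af|\psi|^2/r)$ and using Eq.~(\ref{key}) gives
\beq
2\av{\eta\kappa/r}+\av{f\eta'/r}
=-2\,{\rm Re}\int\eta\,\frac fr\,\psi^*\partial_r\psi\,A\,\dd r\,\dd\Omega\,.
\eeq
The function $f\eta'/r$ is bounded uniformly in $\delta$, because $f$ vanishes at the horizons and $f/r^2$ is bounded. It also tends to zero pointwise as $\delta\to0$. The integrand on the right is dominated by an integrable function, by the Cauchy--Schwarz inequality. Dominated convergence yields
\beq
\av{\kappa/r}=-{\rm Re}\int\Bigl(\frac{\sqrt f}{r}\,\psi\Bigr)^{\!*}\bigl(\sqrt f\,\partial_r\psi\bigr)A\,\dd r\,\dd\Omega\,.
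\label{ident}
\eeq
Therefore $|\av{\kappa/r}|\le\av{f/r^2}^{1/2}P_r$. Multiplying by $\Delta x^2=1/\av{r^{-2}}$ gives Eq.~(\ref{lem}). Equality requires the two bracketed functions in Eq.~(\ref{ident}) to be proportional with a real factor. This means $\partial_r\psi=-\sigma\psi/r$. $\Box$

\medskip
Equation (\ref{ident}) is unchanged by $\partial_r\to\partial_r-ip_0$ for real $p_0$. The bound therefore also holds after a mean momentum has been subtracted.

\begin{theorem}
For the metric (\ref{metric}), the set of pairs $(\Delta x,\Delta p)$ attained by states is exactly
\beq
r_h<\Delta x<r_c\,,\qquad \Delta p\ge|\kappa(\Delta x)|\,.
\label{region}
\eeq
For each $\Delta x$ in this range, equality holds for exactly one state up to a constant phase. That state has the form $\psi_\sigma\propto r^{-\sigma}$.
\end{theorem}

\noindent{\it Proof.} The bounds on $\Delta x$ follow from Eq.~(\ref{defs}). By Eq.~(\ref{kappa}), $r\kappa(r)$ is an affine function of $r^2$, so
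\beq
\overline{r\kappa}=\frac{d-3}{2}+\frac{\lambda}{2}\,\Delta x^2=\Delta x\,\kappa(\Delta x)\,.
\eeq
Lemma 1 and $P\ge P_r$ give the inequality, which is Eq.~(\ref{main}). Equality also requires $P=P_r$, so $Y$ is constant.

The function $r^{-\sigma}$ is a state for $\sigma>(d-1)/2$ if $r_c=\infty$, and for all real $\sigma$ otherwise. In this family
\beq
\frac{\dd}{\dd\sigma}\av{r^{-2}}=-2\left(\av{r^{-2}\ln r}-\av{r^{-2}}\av{\ln r}\right)>0\,,
\eeq
since a decreasing and an increasing function have negative covariance. So $\Delta x$ is continuous and strictly decreasing in $\sigma$. As $\sigma\to\infty$ the probability concentrates at $r_h$. At the other end of the range of $\sigma$ it concentrates at $r_c$, or escapes to infinity. Each value of $\Delta x$ is thus taken exactly once.

Finally, multiply $\psi_\sigma$ by $e^{is\chi(r)}$, with $\chi\not\equiv0$ real, smooth and compactly supported in the exterior. This leaves $\Delta x$ and ${\cal N}$ unchanged and adds $s^2\av{f\chi'^2}$ to $P^2$. Every larger value of $\Delta p$ is therefore attained. $\Box$

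\medskip
The weight in Eq.~(\ref{defs}) is fixed by a simple requirement. For a general radial vector field $X=h(r)\nabla r$, the same argument gives $P\av{h^2f}^{1/2}\ge\frac12|\av{\nabla\cdot X}|$, where $\nabla\cdot X$ is the commutator of $X$ with the momentum. The mass enters $\nabla\cdot X$ through the term $-\mu r^{2-d}(rh)'$. If the commutator is to depend only on the (a)dS background, as it does in Eq.~(\ref{EUP}), then $h\propto1/r$. The redshift is then averaged with the weight $h^2\propto r^{-2}$.

\section{Schwarzschild-adS thermodynamics with the exact uncertainty relation}

For $\lambda\ge0$ the integrals are elementary, and the minimum-uncertainty states have
\beq
\Delta x^2=r_h^2\left(1+\frac{2}{2\sigma-d+1}\right),\qquad
\Delta p=\frac{d-3}{2}\left(\frac1{\Delta x}+\gamma^2\Delta x\right).
\eeq
As $\sigma\to\infty$ the state approaches the horizon. The local momentum $P$ diverges and ${\cal N}$ vanishes, while their product has a finite limit:
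\beq
\Delta x\to r_h\,,\qquad \Delta p\to\kappa(r_h)=2\pi T_h\,.
\label{limit}
\eeq
This is the prescription of Ref.~\cite{BC} with both constants in Eq.~(\ref{fit}) derived. The value $\Delta x=r_h$ acquires a meaning too: it is the greatest lower bound of $\Delta x$ outside the hole.

Theorem 1 also determines when the temperature is an absolute bound. For $\lambda>0$, $\kappa(r)$ decreases for $r<1/\gamma$ and increases for $r>1/\gamma$. Minimizing over the region (\ref{region}) gives
\beq
\inf_\psi\Delta p=
\begin{cases}
2\pi T_h\,, & r_h\ge1/\gamma\,,\\
\sqrt{(d-1)(d-3)}/b<2\pi T_h\,, & r_h<1/\gamma\,.
\end{cases}
\label{inf}
\eeq
The mass increases with $r_h$, so the inverse specific heat has the sign of $\kappa'(r_h)$. Hence {\it $2\pi T_h$ is the infimum of $\Delta p$ over all states if and only if the inverse specific heat is nonnegative.} For a small black hole the infimum is attained at $\Delta x=1/\gamma$. Its value is $2\pi$ times the lowest temperature of any Schwarzschild-adS black hole \cite{HP}. For $\lambda=0$ the infimum is zero.

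The proof of Theorem 1 applies without change to compact planar and hyperbolic horizons. One replaces the 1 in $f$ by $k=0$ or $-1$, and obtains $\kappa=k(d-3)/2r+\lambda r/2$. It also applies to the static BTZ black hole \cite{BTZ}, where $d=3$, $f=r^2/b^2-\mu$ and $\Delta p\ge\Delta x/b^2$. In these cases $\kappa$ is increasing, so $2\pi T_h$ is always the infimum.

The two constants can also be obtained without a black hole and without the definitions (\ref{defs}). Consider a massless Klein--Gordon particle in empty adS, with $f_0=1+r^2/b^2$ and $d\ge4$. Its Killing energy $H$ acts in $L^2(\dd V/f_0)$. With $\av{\cdot}_0$ denoting expectation values in that space, $\av{H^2}_0=\int|\nabla\phi|^2\dd V$.

\begin{theorem}
Let $\alpha,\beta\ge0$. The inequality
\beq
\av{H^2}_0\ge\bigl\langle(\alpha/r+\beta r)^2\bigr\rangle_0
\label{hardy}
\eeq
holds for all normalized smooth $\phi$ with compact support in $r>0$ if and only if $\alpha\le(d-3)/2$ and $\beta\le\lambda/2$. The largest admissible function $\alpha/r+\beta r$ is therefore $\kappa(r)$.
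\end{theorem}

\noindent{\it Proof.} Equation (\ref{kappa}) gives $f_0\,r^{2-d}(r^{d-2}\kappa)'=2\kappa^2+2/b^2$. Expanding the square below and integrating the cross term by parts,
\beq
0\le\int|f_0\partial_r\phi+\kappa\phi|^2\frac{\dd V}{f_0}
=\int f_0|\partial_r\phi|^2\dd V-\av{\kappa^2}_0-\frac{2}{b^2}\,.
\eeq
This proves sufficiency. For necessity, insert $\phi\propto h(r/s)$ in Eq.~(\ref{hardy}), with $h$ real. The limits $s\to0$ and $s\to\infty$ give, respectively,
\beq
\int y^{d-2}h'^2\dd y\ge\alpha^2\!\int y^{d-4}h^2\dd y\,,\qquad
\int y^{d}h'^2\dd y\ge\beta^2b^4\!\int y^{d-2}h^2\dd y\,.
\eeq
The best constant $K$ in $\int y^ph'^2\ge K\int y^{p-2}h^2$, for $h\in C_c^\infty(0,\infty)$ and $p>1$, is $(p-1)^2/4$ \cite{HLP}. The choices $p=d-2$ and $p=d$ give the two bounds. $\Box$

\medskip
The Schwarzschild term of the temperature is thus fixed by Hardy's constant in $d-1$ dimensions. The adS term is fixed by the constant $(d-1)^2/4$ of the Breitenlohner--Freedman bound \cite{BF}.

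\section{Schwarzschild-dS thermodynamics with the exact uncertainty relation}

Theorem 1 covers $\lambda<0$ directly, so no analytic continuation is needed. The function $\kappa$ is now decreasing. It is positive at $r_h$, negative at $r_c$, and zero at the Nariai radius $1/\gamma$. For the states $\psi_\sigma$, Eq.~(\ref{ident}) reads $\av{\kappa/r}=\sigma\av{f/r^2}$, so $\kappa(\Delta x)$ has the sign of $\sigma$. A single family of states then interpolates between the two horizons:
\beq
(\Delta x,\Delta p)\ \longrightarrow\
\begin{cases}
(r_h,\,2\pi T_h)\,, & \sigma\to+\infty\,,\\
(1/\gamma,\,0)\,, & \sigma\to0\,,\\
(r_c,\,2\pi T_c)\,, & \sigma\to-\infty\,.
\end{cases}
\eeq
Ref.~\cite{BC} inferred an upper bound $\Delta x\lesssim1/\gamma$ from the sign change in Eq.~(\ref{EUP}). The exact relation contains an absolute value and has no such bound. Its branch $1/\gamma<\Delta x<r_c$ is the one that gives the temperature of the cosmological horizon.

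\section{Rotating and charged black holes}

Write $d=2n+1+\epsilon$ with $\epsilon=0$ or 1. The Kerr-(a)dS metric has rotation parameters $a_1,\dots,a_n$, with $\Xi_i=1\mp a_i^2/b^2>0$. In Boyer--Lindquist coordinates $r$ is orthogonal to the other coordinates, and \cite{GLPP,GPP}
\beq
g^{rr}=\frac{r^{\epsilon-2}(1\pm r^2/b^2)\,\Pi-\mu}{U}\,,\qquad
\dd V=\frac{rU}{\prod_i\Xi_i}\,\dd r\,\dd\Omega\,,\qquad
\Pi=\prod_{i=1}^n(r^2+a_i^2)\,.
\eeq
Here $U$ is a positive function of $r$ and the angles, which cancels in the product:
\beq
g^{rr}\dd V=fA\,\dd r\,\dd\Omega\,,\qquad
A=\frac{r^{\epsilon-1}\Pi}{\prod_i\Xi_i}\,,\qquad
f=1\pm\frac{r^2}{b^2}-\frac{\mu\,r^{2-\epsilon}}{\Pi}\,.
\label{Af}
\eeq
Up to the area of the unit sphere, $A(r)$ is the area of a horizon located at $r$. The function $f$ is the coordinate speed $|\dd r/\dd t|$ of the principal null rays. We extend the definitions (\ref{defs}) by using this $f$, normalizing states with $A\,\dd r\,\dd\Omega$, and taking $P^2=P_r^2=\int g^{rr}|\partial_r\psi|^2\dd V$. Including angular momenta in $P$ could only increase $\Delta p$.

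The mass is again an additive constant in $Af/r$. Using $r^2(1\pm r^2/b^2)/(r^2+a_i^2)=\pm r^2/b^2+\Xi_ir^2/(r^2+a_i^2)$, Eq.~(\ref{key}) becomes
\beq
r\kappa(r)=\frac{\lambda r^2}{2}+G(r)\,,\qquad
G=\sum_{i=1}^n\frac{\Xi_i\,r^2}{r^2+a_i^2}-1+\frac\epsilon2\,.
\label{G}
\eeq
At a horizon this $\kappa$ is the known surface gravity \cite{GLPP,GPP}.

Charge is included in the same way. For Reissner--Nordstr\"om-(a)dS in any dimension, $a_i=0$, $f$ gains the term $q^2/r^{2d-6}$, and $G$ gains $-(d-3)q^2/2r^{2d-6}$. For four-dimensional Kerr--Newman-(a)dS \cite{Carter}, $f$ gains $q^2/(r^2+a^2)$ and $G$ gains $-q^2/2(r^2+a^2)$. In every case $G$ is a bounded, nondecreasing, Lipschitz function of $r^2$ on the exterior.

\begin{theorem}
Consider a nonextremal black hole in any of these families, with $r_h>0$ and $\kappa_h=\kappa(r_h)>0$. Every state satisfies
\beq
\Delta x\,\Delta p\ \ge\ \bigl|\,\overline{r\kappa}\,\bigr|\ \ge\ r_h\kappa_h+\frac\lambda2\left(\Delta x^2-r_h^2\right).
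\label{rot}
\eeq
The first inequality is saturated at every $\Delta x\in(r_h,r_c)$ by a state $r^{-\sigma}$. As $\Delta x\to r_h$, the infimum of $\Delta p$ at fixed $\Delta x$ is $\kappa_h+O(\Delta x-r_h)$. In dS it likewise tends to $|\kappa(r_c)|$ as $\Delta x\to r_c$. In adS, if $\kappa_h\le\lambda r_h$, then $\kappa_h$ is the infimum of $\Delta p$ over all states. This condition holds for all spins and charges when $r_h\ge1/\gamma$.
\end{theorem}

\noindent{\it Proof.} Lemma 1 gives the first inequality and its equality case. The states $r^{-\sigma}$ sweep out all values of $\Delta x$, by the argument in Theorem 1. If $L$ is the Lipschitz constant of $G$, then
\beq
0\le\overline G-G(r_h)\le L\,(\Delta x^2-r_h^2)\,.
\eeq
The left inequality completes Eq.~(\ref{rot}). The right inequality shows that the saturating states have $\Delta p\le\kappa_h+O(\Delta x-r_h)$. Together they prove the limit at $r_h$. At $r_c$ one uses $0\le G(r_c)-\overline G\le L(r_c^2-\Delta x^2)$ in the same way.

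Subtracting $\kappa_h\Delta x$ from Eq.~(\ref{rot}) gives
\beq
\Delta x\,(\Delta p-\kappa_h)\ge(\Delta x-r_h)\left[\frac\lambda2(\Delta x+r_h)-\kappa_h\right].
\eeq
The right side is positive if $\kappa_h\le\lambda r_h$. In adS we have $\Xi_i\le1$, so $G\le(d-3)/2$. Hence $\kappa_h\le\lambda r_h$ whenever $\lambda r_h^2\ge d-3$, that is, whenever $r_h\ge1/\gamma$. $\Box$

\medskip
Equation (\ref{rot}) keeps the form (\ref{EUP}), and rotation and charge alter only its constant term.

\section{Horizons without symmetry}

We now drop spatial symmetry and use unweighted expectation values throughout. Let a Killing field $\xi$ of a smooth spacetime generate a bifurcate horizon \cite{KW}, with compact bifurcation surface $\Sigma$ and constant surface gravity $\kappa>0$. The spacetime need not be static. Assume $R_{\mu\nu}=-\lambda g_{\mu\nu}$ on $\Sigma$.

Near $\Sigma$, the exterior wedge is swept out by spacelike geodesics normal to $\Sigma$. Let $\rho$ be their proper length and $e=\partial_\rho$. The flow of $\xi$ boosts these geodesics into one another. We can therefore use coordinates $(t,\rho,y)$, with $y\in\Sigma$ and $\xi=\partial_t$. By the Gauss lemma $e$ is orthogonal to the surfaces of constant $\rho$. Put $N^2=-\xi\cdot\xi$ and $\dd V=J\,\dd\rho\,\dd\Sigma$. For a normalized state $\psi(\rho,y)$ define
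\beq
P^2=\int g^{\mu\nu}\partial_\mu\psi^*\partial_\nu\psi\,\dd V\,,\qquad N_0^2=\av{N^2}\,.
\eeq
Since $\nabla\psi$ is orthogonal to the timelike vector $\xi$, we have $P^2\ge\int|\partial_\rho\psi|^2\dd V$.

\begin{theorem}
There is a constant $K$ such that, for all small $\delta$, every state supported in $\rho\le\delta$ satisfies
\beq
N_0P\ge\kappa+\left(\frac{\lambda}{2\kappa}-K\delta\right)N_0^2\,.
\label{local}
\eeq
For each such $\delta$ there is a family of these states with $N_0\to0$ and
\beq
N_0P=\kappa+\frac{\lambda}{2\kappa}N_0^2+O(N_0^3)\,.
\label{sharp}
\eeq
\end{theorem}

\noindent{\it Proof.} Fix one normal geodesic. Parallel transport along it an orthonormal frame $e_0,e_A$ of $e^\perp$, with $e_A$ initially tangent to $\Sigma$. Choose the coordinates $y$ so that $\partial_A=e_A$ at its foot. The coordinate fields $\xi$ and $\partial_A$ obey the Jacobi equation $Y''=-{\cal R}Y$, where ${\cal R}=R(\cdot,e)e$. At $\rho=0$ we have $\xi=0$ and $\xi'=\kappa e_0$.

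The surface $\Sigma$ is fixed by an isometry and so is totally geodesic. Hence $\partial_A'(0)$ is proportional to $e_0$. Subtracting a constant multiple of $\xi$ from $\partial_A$ gives a Jacobi field $Y_A$ with $Y_A'(0)=0$, and does not change the volume element. Thus
\beq
\xi=\kappa\rho\left(e_0-\tfrac16\rho^2{\cal R}e_0+O(\rho^3)\right),\qquad
Y_A=e_A-\tfrac12\rho^2{\cal R}e_A+O(\rho^3)\,.
\eeq
Let $v={\cal R}^0{}_0$ and $w=\sum_A{\cal R}^A{}_A$ at $\rho=0$, so that $v+w=R_{\mu\nu}e^\mu e^\nu=-\lambda$. Taking the norm of $\xi$ and the determinant of $(\xi,Y_A)$,
\beq
N=\kappa\rho\left(1-\tfrac16v\rho^2+O(\rho^3)\right),\qquad
J=\kappa\rho\left(1-\tfrac16v\rho^2-\tfrac12w\rho^2+O(\rho^3)\right).
\eeq
The remainders are smooth and uniform on $\Sigma$, so they may be differentiated. This gives
\beq
D\equiv\frac{\partial_\rho(NJ)}{2J}=\kappa-\frac\kappa2(v+w)\rho^2+O(\rho^3)
=\kappa+\frac{\lambda}{2\kappa}N^2+O(N^3)\,.
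\label{D}
\eeq
We integrate by parts with the horizon cutoff of Lemma 1, for which $N\eta'$ is again uniformly bounded:
\beq
\av{D}=-{\rm Re}\int N\psi^*\partial_\rho\psi\,\dd V\le N_0P\,.
\label{Dident}
\eeq
On the support of $\psi$ we have $N^3\le2\kappa\delta N^2$, and Eq.~(\ref{local}) follows.

For sharpness take $\psi\propto\chi(\rho)e^{-\sigma u}$ with $u=\int_0^\rho N\dd\rho$. Here $\chi$ is smooth, equals 1 near $\rho=0$, and vanishes for $\rho\ge\delta$. Since $u=\kappa\rho^2/2+O(\rho^4)$ with constant $\kappa$, the derivatives of $u$ along $Y_A$ are $O(\rho^4)$. Hence $|\nabla u|^2=N^2+O(\rho^8)$. As $\sigma\to\infty$, Laplace's method gives $\av{\rho^j}=O(\sigma^{-j/2})$ and $N_0^2\sim\kappa/\sigma$, and terms containing $\chi'$ are exponentially small. Up to those terms,
\beq
P^2=\sigma^2N_0^2\left(1+O(\sigma^{-3})\right),\qquad \av{D}=\sigma N_0^2\,,
\eeq
where the second relation is the equality in Eq.~(\ref{Dident}). So $N_0P=\av{D}+O(\sigma^{-3})$, and Eq.~(\ref{D}) gives Eq.~(\ref{sharp}). $\Box$

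\medskip
In terms of the Rindler distance $\ell=N_0/\kappa$, Eq.~(\ref{local}) reads
\beq
\ell P\ge1+\left(\pm\frac{d-1}{2b^2}+O(\delta)\right)\ell^2\,.
\eeq
The quadratic coefficient is the same as in Eq.~(\ref{main}), and does not depend on the shape, topology or rotation of the horizon. With arbitrary matter, $D=\kappa+O(N^2)$ still holds, and the same proof gives
\beq
2\pi T=\lim_{\delta\to0}\ \inf_{{\rm supp}\,\psi\subset\{\rho\le\delta\}}N_0P\,.
\eeq
The horizon limit (\ref{limit}) is therefore not an effect of the weight $r^{-2}$. The full curve (\ref{region}) and the stability criterion (\ref{inf}) do depend on that weight.

\section{Conclusions}

The extended uncertainty principle of Ref.~\cite{BC} is an exact inequality for scalar wave functions on the Schwarzschild-(a)dS exterior, and its two fitted constants can be derived. Its minimum-uncertainty states trace out the temperature as a function of radius and reach both horizons in dS. The horizon limit persists for rotating and charged black holes, and for every compact bifurcate Killing horizon.

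The Planck length appears nowhere in these results, so the (a)dS term does not require a quantum gravitational origin. A precise distinction between large adS black holes and Schwarzschild-like ones does remain. For the former, the Hawking temperature sets a lower bound on the momentum spread of every state, while for the latter it does not. The boundary between the two cases is the point at which the specific heat changes sign.

\begin{thebibliography}{99}
\bibitem{Hawking} S.~W.~Hawking, Commun.\ Math.\ Phys.\ {\bf 43}, 199 (1975).
\bibitem{ACS} R.~J.~Adler, P.~Chen and D.~I.~Santiago, Gen.\ Rel.\ Grav.\ {\bf 33}, 2101 (2001).
\bibitem{BC} B.~Bolen and M.~Cavagli\`a, Gen.\ Rel.\ Grav.\ {\bf 37}, 1255 (2005), gr-qc/0411086.
\bibitem{Park} M.-I.~Park, Phys.\ Lett.\ B {\bf 659}, 698 (2008), arXiv:0709.2307.
\bibitem{CM} B.~Carr and J.~Mureika, arXiv:2602.06189.
\bibitem{Mignemi} S.~Mignemi, Mod.\ Phys.\ Lett.\ A {\bf 25}, 1697 (2010), arXiv:0909.1202.
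\bibitem{SL} L.~Susskind and J.~Lindesay, {\it An Introduction to Black Holes, Information and the String Theory Revolution} (World Scientific, 2005).
\bibitem{Scardigli} F.~Scardigli, gr-qc/0607010.
\bibitem{MM} J.~Meza-Dom\'inguez and T.~Matos, arXiv:2604.04784.
\bibitem{Schuermann} T.~Sch\"urmann, Found.\ Phys.\ {\bf 48}, 716 (2018); arXiv:2509.19099; arXiv:2510.01628.
\bibitem{DW} M.~P.~D\c{a}browski and F.~Wagner, arXiv:1905.09713; arXiv:2006.02188.
\bibitem{HW} B.~Harvie and Y.-K.~Wang, arXiv:2509.18026.
\bibitem{Paschalis} M.~Paschalis, arXiv:2403.06562.
\bibitem{Robertson} H.~P.~Robertson, Phys.\ Rev.\ {\bf 34}, 163 (1929).
\bibitem{HLP} G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya, {\it Inequalities}, 2nd ed.\ (Cambridge University Press, 1952), Theorem 330.
\bibitem{HH} J.~B.~Hartle and S.~W.~Hawking, Phys.\ Rev.\ D {\bf 13}, 2188 (1976).
\bibitem{HP} S.~W.~Hawking and D.~N.~Page, Commun.\ Math.\ Phys.\ {\bf 87}, 577 (1983).
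\bibitem{BTZ} M.~Ba\~nados, C.~Teitelboim and J.~Zanelli, Phys.\ Rev.\ Lett.\ {\bf 69}, 1849 (1992).
\bibitem{BF} P.~Breitenlohner and D.~Z.~Freedman, Ann.\ Phys.\ {\bf 144}, 249 (1982).
\bibitem{GLPP} G.~W.~Gibbons, H.~L\"u, D.~N.~Page and C.~N.~Pope, J.\ Geom.\ Phys.\ {\bf 53}, 49 (2005).
\bibitem{GPP} G.~W.~Gibbons, M.~J.~Perry and C.~N.~Pope, Class.\ Quant.\ Grav.\ {\bf 22}, 1503 (2005), hep-th/0408217.
\bibitem{Carter} B.~Carter, Commun.\ Math.\ Phys.\ {\bf 10}, 280 (1968).
\bibitem{KW} B.~S.~Kay and R.~M.~Wald, Phys.\ Rep.\ {\bf 207}, 49 (1991).
\end{thebibliography}

\end{document}
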